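\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}

\title{Finding All Useless Arcs in Directed Planar Graphs\\ with One Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arc of a flow network is useless if no simple $s,t$-path contains it.
Fakcharoenphol, Laekhanukit and Sukprasert [arXiv, 2017] showed how to find all useless arcs in linear time in a plane network that has degree three, no clockwise cycle, and its sink on the unbounded face.
Every planar network can be brought into this form in linear time without changing its maximum flow value, so their theorem supplies the preprocessing step that Weihe's maximum flow algorithm [JCSS'97] requires.

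We give a short proof of this theorem.
The right-most outgoing arcs of the vertices form a spanning tree.
We number the vertices by one traversal of this tree and compute two integer labels per vertex.
Two comparisons then decide whether an arc is useful.
The proof needs no decomposition of the graph and no case distinction on the position of the source.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The study of {\em maximum $s,t$-flow} in planar graphs goes back to Ford and Fulkerson~\cite{FordF56}.
For directed planar graphs on $n$ vertices, $O(n\log n)$-time algorithms were given by Borradaile and Klein~\cite{BorradaileK09} and by Erickson~\cite{Erickson10}.
An earlier algorithm of Weihe~\cite{Weihe97} attains the same bound on networks with three properties: the non-terminal vertices have degree three, no cycle is clockwise, and each arc lies on a simple $s,t$-path.
Standard reductions provide the first two.
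Biedl, Brejov\'a and Vina\v{r}~\cite{BiedlBV00} noticed that no sufficiently fast way to provide the third was known.

Call an arc {\em useful} if it lies on a simple $s,t$-path, and {\em useless} otherwise.
Testing one arc is a two disjoint paths problem, and it is NP-complete in general directed graphs~\cite{FortuneHW80}.
Fakcharoenphol, Laekhanukit and Sukprasert~\cite{FLS17} proved that in a plane network with the first two properties, all arcs can be tested together in linear time.
They treat each strongly connected component separately.
A component that does not surround the source is sliced recursively into strips.
A component that surrounds the source is split into a primary strip and an open strip, and the latter calls for a second round of strongly connected components and an analysis of several types of paths.

In this paper, we show that a single spanning tree can replace all of this structure.

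\subsection{Our Contributions}
\label{sec:contributions}

We give a new proof of the main result of~\cite{FLS17}.
A vertex of a plane graph is {\em bimodal} if its incoming arcs are consecutive in the cyclic order around it.
Every vertex of degree at most three is bimodal, and so is every vertex of indegree one or outdegree one.
The following statement therefore covers all inputs of the main algorithm of~\cite{FLS17}.

\begin{theorem}
\label{thm:main}
Let $G$ be a directed plane graph with distinct vertices $s$ and $t$, where $t$ is on the unbounded face.
Suppose that $G$ has no clockwise cycle and that every vertex other than $s$ and $t$ is bimodal.
Then all useless arcs of $G$ can be found in linear time.
\end{theorem}

The proof is in Sections~\ref{sec:tree}--\ref{sec:useful}.
It uses no outside result except the Jordan curve theorem, which is applied twice.
The algorithm uses only graph searches and arrays.
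Together with the usual reductions, it yields the input that Weihe's algorithm needs.

\begin{theorem}
\label{thm:flow}
Given a connected directed plane $s,t$-flow network with non-negative capacities, one can compute in linear time a plane network with the same maximum flow value in which the sink is on the unbounded face, all non-terminal vertices have degree three, no cycle is clockwise, and all arcs are useful.
\end{theorem}

Exactly as in~\cite{FLS17}, the arcs tested in Theorem~\ref{thm:flow} are those of the transformed network.
Finding the useless arcs of an arbitrary plane graph in linear time, without transforming it, is left open in the conclusion of~\cite{FLS17}, and we do not solve that problem.

\subsection{Related Work}
\label{sec:related-work}

Slower algorithms for simplifying directed flow networks appear in~\cite{BiedlBV00,MisiolekC06}.
The closest work is~\cite{FLS17}, which contains the only earlier linear-time proof that we know of.
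We take from it the preprocessing, the use of a right-most $s,t$-path as a {\em floor}, and the idea of comparing labels $\first$ and $\last$ that point to the floor.
There the labels serve one subcase; here a variant of them applies to every arc.

Turning right whenever possible is a classical technique for disjoint paths in planar graphs~\cite{WagnerW95,RipphausenWW97}.
As far as we recall, completing a given arc by such an extreme path also underlies the quadratic-time planar algorithm of~\cite{BiedlBV00}, and we claim no novelty for the idea behind Lemma~\ref{lem:suffix}.
Related non-crossing arguments for left-most paths are used in~\cite{BorradaileK09,BorradaileH13}.
Numbering the vertices of an acyclic plane graph by a search that follows the embedding goes back to Kameda~\cite{Kameda75}.
What we add is the observation that one such numbering orders all useful arcs off the floor (Lemma~\ref{lem:order}), and the resulting test (Lemma~\ref{lem:test}).

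\section{Preliminaries and Background}
\label{sec:prelim}

Paths and cycles are directed and simple unless we say otherwise.
We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$, and $P\cdot Q$ for concatenation.
Parallel and antiparallel arcs are allowed.
Linear time means linear in the number of vertices and arcs, which is $O(n)$ for a planar graph without multiple arcs.

\subsection{Planar Embedding}

A plane graph is given by the cyclic order of the arcs around each vertex and a choice of the unbounded face.
A cycle of the underlying undirected graph separates the plane into two open regions, its {\em sides}.
A directed cycle is {\em counterclockwise} if its bounded side is on its left, and {\em clockwise} otherwise.
If a cycle enters a vertex by the arc $a$ and leaves it by the arc $b$, then the arcs on its right at that vertex are those strictly between $a$ and $b$ in counterclockwise order from $a$.

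\subsection{Right-Most Arcs}

Let $v$ be a bimodal vertex with both incoming and outgoing arcs.
Its arcs can be listed in counterclockwise order as
\begin{equation}
\label{eq:rotation}
a_1,\ldots,a_p,\ b_1,\ldots,b_q,
\end{equation}
where the $a_i$ are incoming and the $b_j$ are outgoing.
We call $r(v)=b_1$ the {\em right-most arc} of $v$.
If $v$ has outgoing arcs but no incoming arc, then $r(v)$ is any one of its outgoing arcs.

\section{Overview of Our Algorithm}
\label{sec:overview}

Let $G$ be as in Theorem~\ref{thm:main}.
We first delete all loops, all arcs entering $s$ and all arcs leaving $t$, and then all vertices that cannot reach $t$.
This destroys no simple $s,t$-path and preserves the hypotheses.
If $s$ is deleted, then every arc is useless and we stop.
From now on $G$ denotes the remaining graph, in which $r(v)$ is defined for every $v\neq t$.

\begin{itemize}
\item {\bf Step 1: The tree.}
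Let $T=\{r(v):v\neq t\}$.
We will see that $T$ is a spanning tree directed toward $t$.
Let $T[v]$ be its path from $v$ to $t$.
The {\em floor} is the path $F=T[s]$, with vertices $s=f_1,\ldots,f_k=t$.

\item {\bf Step 2: The order.}
Run a depth-first search of $T$ from $s$, ignoring directions.
At each vertex, scan the incident arcs of $G$ clockwise, and descend along each unused arc of $T$ when it is scanned.
The scan starts just after the arc by which the vertex was reached; at $s$ it starts anywhere.
Let $\pi(v)$ be the time at which the scan of $v$ finishes.
Call an arc $uv$ {\em decreasing} if $u,v\notin F$ and $\pi(u)>\pi(v)$.

\item {\bf Step 3: The labels.}
Set $\first(f_i)=\last(f_i)=i$.
For $v\notin F$, set
\begin{align*}
\first(v)&=\min\{\first(u): uv \text{ is an arc that is not decreasing}\},\\
\last(v)&=\last(\text{the head of } r(v)),
\end{align*}
where $\min\emptyset=\infty$.

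\item {\bf Step 4: The test.}
Declare an arc $uv$ useful if and only if it is not decreasing and $\first(u)<\last(v)$.
\end{itemize}

An arc that passes the test lies on a walk that leaves the floor once, moves forward in the order $\pi$, and rejoins the floor further on.
Such a walk is clearly simple.
Planarity is needed only to show that every useful arc passes the test.

\paragraph*{Example.}
Draw a counterclockwise square $a,b,c,d$, with $a$ at the bottom left.
Put $s$ below it and $t$ above it, and add the arcs $sa$, $sb$, $ct$, $dt$ and an arc $st$ passing to the right of the square.
The only useless arc is $da$.
If we choose $r(s)=st$, then $\pi(a)<\pi(b)<\pi(c)<\pi(d)$, and $da$ is rejected only because it is decreasing.
If we choose $r(s)=sa$, then $F=(s,a,b,c,t)$, and $da$ is rejected only because $\first(d)=4$ and $\last(a)=2$.
So both parts of the test are needed.

\section{Preprocessing the Plane Graph}
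\label{sec:preprocessing}

This section is needed only for Theorem~\ref{thm:flow}, and it follows the reductions of~\cite{Weihe97,FLS17}.
We use a construction of Khuller, Naor and Klein~\cite{KhullerNK93}.
It amounts to one shortest path computation in the dual graph, which takes linear time by Henzinger, Klein, Rao and Subramanian~\cite{HenzingerKRS97}.

\begin{lemma}[\cite{KhullerNK93,HenzingerKRS97}]
\label{lem:knk}
In a connected plane network with non-negative capacities, one can compute in linear time a feasible circulation whose residual network has no clockwise cycle.
\end{lemma}

Here the residual network contains only arcs of positive residual capacity.
If it contains both an arc and its reversal, then the two are drawn side by side as a counterclockwise cycle.

\begin{lemma}
\label{lem:preprocessing}
A network as in Theorem~\ref{thm:flow} can be transformed in linear time into a plane network with the same maximum flow value that has degree at most three, no clockwise cycle, and its sink on the unbounded face.
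\end{lemma}
\begin{proof}
Delete all loops, choose a face at the sink as the unbounded face, and pass to the residual network of Lemma~\ref{lem:knk}.
A circulation carries no flow from the source to the sink, so the maximum flow value does not change.
Let $M$ be the sum of all capacities.
Attach a new source to the old source, and the old sink to a new sink in the unbounded face, by arcs of capacity $M$.
Then replace each vertex of degree $d\geq4$ by a small counterclockwise cycle of $d$ arcs of capacity $M$, and attach the $d$ old arcs to its vertices in their cyclic order.
The maximum flow value is again unchanged: contracting the small cycles maps flows to flows, and the paths of a flow can be routed along the small cycles.

Suppose that the result has a clockwise cycle $K$.
It is not a small cycle, so it surrounds a point $z$ away from all small cycles.
Shrinking the small cycles turns $K$ into a closed walk of the residual network with winding number $-1$ around $z$.
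This walk splits into cycles, and winding numbers add up.
Hence one of these cycles is clockwise, contrary to Lemma~\ref{lem:knk}.
\end{proof}

\section{The Tree of Right-Most Arcs}
\label{sec:tree}

We return to the graph $G$ of Section~\ref{sec:overview}.
The absence of clockwise cycles enters the proof only through the next lemma.

\begin{lemma}
\label{lem:trap}
If a cycle $K$ contains the arc $r(x)$, then every $x,t$-path meets $K$ in a vertex other than $x$.
\end{lemma}
\begin{proof}
In the notation of~\eqref{eq:rotation}, the cycle enters $x$ by some $a_i$ and leaves it by $b_1$.
The arcs on its right at $x$ are $a_{i+1},\ldots,a_p$, all incoming.
So an $x,t$-path either starts along $K$, in which case we are done, or starts into the left side of $K$.
The left side is the bounded one, because $K$ is counterclockwise.
The sink has no outgoing arc and is on the unbounded face, so it lies in the unbounded side of $K$.
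Hence the path must meet $K$ again.
\end{proof}

It follows that $T$ contains no cycle $K$.
Otherwise we could take a path from $K$ to $t$ and apply Lemma~\ref{lem:trap} to its last vertex on $K$.
Since every vertex except $t$ has exactly one outgoing arc in $T$, the set $T$ is a spanning tree directed toward $t$.

The next lemma says that any simple $s,t$-path can be cut at any vertex and completed along $T$.

\begin{lemma}
\label{lem:suffix}
Let $P$ be a simple $s,t$-path and let $v\in P$.
Then $T[v]$ contains no vertex that precedes $v$ on $P$.
\end{lemma}
\begin{proof}
Suppose that it does.
List the vertices of $P$ that lie on $T[v]$ in the order in which $T[v]$ visits them.
The list starts with $v$, so it has two consecutive entries $x,y$ such that $y$ precedes $x$ on $P$.
The $x,y$-subpath of $T[v]$ has no inner vertex on $P$, so together with $P[y,x]$ it forms a cycle $K$.
This cycle contains $r(x)$, and $P[x,t]$ meets it only in $x$.
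This contradicts Lemma~\ref{lem:trap}.
\end{proof}

\section{Ordering the Vertices off the Floor}
\label{sec:order}

Consider a vertex $u\notin F$.
The undirected tree path from $u$ to $s$ starts with $r(u)$, so the search of Step~2 reaches $u$ through $r(u)$.
Therefore $u$ finishes before the head of $r(u)$, and {\em no arc of $T$ is decreasing}.
Moreover, by~\eqref{eq:rotation}, the clockwise scan at $u$ meets {\em all incoming arcs first}, and then the outgoing arcs other than $r(u)$, none of which is in $T$.

\begin{lemma}
\label{lem:order}
No useful arc is decreasing.
\end{lemma}
\begin{proof}
Let $e=uv$ lie on a simple $s,t$-path $P$.
We may assume that $u,v\notin F$ and $e\notin T$.
In particular $u\neq s$, so $P$ enters $u$ by some arc $a$.

Let $Z$ be the undirected cycle formed by $e$ and the tree path between $u$ and $v$.
Its vertices lie on $T[u]$ or $T[v]$.
Lemma~\ref{lem:suffix} has two consequences.
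First, $u\notin T[v]$, so the two arcs of $Z$ at $u$ are $e$ and $r(u)$.
Second, no vertex preceding $u$ on $P$ lies on $Z$.
Hence $s$ and the arc $a$ are on the same side of $Z$.
Call this side $A$.

Draw the search as a closed curve $\gamma$ that starts next to $s$ and runs clockwise around $T$, along the boundary of a thin neighborhood of $T$.
The curve avoids $T$.
It crosses each arc outside $T$ once near each end, in the order in which the search scans these ends.
Thus $\gamma$ starts in $A$ and crosses $Z$ exactly twice, both times on $e$.

Near $u$, the curve arrives at $e$ through the angle that runs clockwise from $r(u)$ to $e$.
This angle contains all incoming arcs of $u$, including $a$, so it lies in $A$.
The crossing near $u$ is therefore the one at which $\gamma$ leaves $A$.
Since $\gamma$ starts in $A$, this crossing comes first.
In other words, the search scans $e$ at $u$ before it scans $e$ at $v$.
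At that moment $v$ is unfinished and no tree arc remains to be scanned at $u$, so $u$ is the next vertex to finish.
Hence $\pi(u)<\pi(v)$.
\end{proof}

\section{Determining the Useful Arcs}
\label{sec:useful}

We first check that the labels of Step~3 are well defined.
For $v\notin F$, the formula for $\first(v)$ refers only to floor vertices and to vertices with smaller $\pi$.
The formula for $\last(v)$ refers to a floor vertex or to a vertex with larger $\pi$.
Induction along the order $\pi$ gives the meaning of the labels at every vertex $v$:
\begin{itemize}
\item $\first(v)$ is the least $i$ for which there is an $f_i,v$-path with no decreasing arc and with no floor vertex other than $f_i$, or $\infty$ if there is no such path.
\item $\last(v)$ is the index $j$ of the vertex $f_j$ at which $T[v]$ first meets $F$.
From there on, $T[v]$ coincides with $F[f_j,t]$.
\end{itemize}

\subsection{Correctness}

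\begin{lemma}
\label{lem:test}
An arc $e=uv$ is useful if and only if it is not decreasing and $\first(u)<\last(v)$.
\end{lemma}
\begin{proof}
Let $j=\last(v)$.

Suppose that $e$ is not decreasing and that $i=\first(u)<j$.
Let $Q$ be an $f_i,u$-path as in the description of $\first(u)$, and consider the $s,t$-walk
\[
F[s,f_i]\cdot Q\cdot e\cdot T[v].
\]
Its floor vertices are $f_1,\ldots,f_i$ and $f_j,\ldots,f_k$, each visited once because $i<j$.
Its other vertices appear consecutively between $f_i$ and $f_j$.
They are joined by arcs that are not decreasing, so $\pi$ strictly increases along them and they are distinct.
The walk is thus a simple path, and $e$ is useful.

Conversely, suppose that $e$ lies on a simple $s,t$-path $P$.
By Lemma~\ref{lem:order}, no arc of $P$ is decreasing; in particular, $e$ is not.
Let $f_i$ be the last floor vertex of $P[s,u]$.
The path $P[f_i,u]$ shows that $\first(u)\leq i$.
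Since $f_i$ precedes $v$ on $P$, Lemma~\ref{lem:suffix} gives $f_i\notin T[v]$.
But $T[v]$ contains $f_j,\ldots,f_k$, so $i<j$.
Hence $\first(u)<\last(v)$.
\end{proof}

\subsection{Running Time Analysis}

The initial deletions take one backward search from $t$.
Steps~1 and~2 each scan every adjacency list once.
In Step~3 we compute $\first$ in increasing order of $\pi$ and $\last$ in decreasing order of $\pi$, looking at each arc at most twice.
Step~4 takes constant time per arc.
The total time is linear, and together with Lemma~\ref{lem:test} this proves Theorem~\ref{thm:main}.
\qed

\subsection{Simplifying the Network (Proof of Theorem~\ref{thm:flow})}

Apply Lemma~\ref{lem:preprocessing}, and delete the useless arcs of the resulting network using Theorem~\ref{thm:main}.
Every simple $s,t$-path survives, so all remaining arcs are still useful.
The maximum flow value is unchanged, because some maximum flow is a sum of flows along simple $s,t$-paths.

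Each non-terminal vertex is now isolated or has both an incoming and an outgoing arc.
Delete the isolated ones.
At each non-terminal vertex of degree two, merge the two arcs into one arc with the smaller of their capacities.
These operations preserve the flow value, the usefulness of the arcs and the orientations of the cycles, and they leave all non-terminal vertices with degree three.
\qed

\section{Conclusions and Open Problems}

We have shown that the useful arcs of a bimodal plane network without clockwise cycles, with its sink on the unbounded face, can be read off from one spanning tree, one vertex order and two labels per vertex.
The algorithm also certifies its positive answers.
If we store an arc attaining the minimum in each $\first(v)$, then the path built in Lemma~\ref{lem:test} can be listed, for any useful arc, in time proportional to its length.

The question raised in~\cite{FLS17}, whether the hypotheses on the plane graph can be dropped, remains open.
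Our proof shows where they matter.
Bimodality makes the right-most arc of a vertex independent of the arc by which a path arrives, and it fixes the scanning order used in Lemma~\ref{lem:order}.
The orientation of the cycles is needed only in Lemma~\ref{lem:trap}.

\end{document}
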